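\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Relative embeddings up to a constant]{The embedding problem with
coisotropic constraints, up to a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor depending only on the dimension, when one convex
body embeds symplectically in another relative to linear coisotropic subspaces
through their centroids. Gromov width and volume are the only obstructions. For
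polydisks we also treat embeddings which keep distinct isotropic leaves apart.
There are then exactly two further obstructions, the width and the volume of
the symplectic reduction. For polydisks the loss is polynomial in the
dimension, which appears to be new even without a constraint.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic capacity gives a necessary condition for one domain to embed in
another. Since Gromov's non-squeezing theorem \cite{Gromov}, a basic question
has been how far such conditions are from being sufficient. For polydisks Guth
\cite{Guth} answered it up to a constant depending on the dimension: only the
smallest factor and the volume matter. In particular there are no intermediate
capacities; see also Pelayo and V\~u Ng\d{o}c \cite{PV}. Hind and Kerman
\cite{HK} showed that some constant has to be lost.

Embeddings relative to a Lagrangian submanifold were introduced by Barraud and
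Cornea \cite{BC}. The associated widths and packings were studied by Biran and
Cornea \cite{BiC}, Buhovsky \cite{Buh} and Rieser \cite{Rie}, among others.
Lisi and Rieser \cite{LR} extended the theory to coisotropic submanifolds. They
defined coisotropic capacities, constructed one of Hofer--Zehnder type, and
deduced a non-squeezing theorem for relative balls. Jin and Lu \cite{JL}
expressed this capacity, for convex domains, as the least action of a leafwise
chord.

In this paper we ask which other obstructions a coisotropic constraint can
produce. We give a complete list, up to a constant, in two situations. The
answer depends on whether the embedding has to remember the leaves.

\begin{defn}
Give $\C^n$ the form $\omega=\sum dx_j\wedge dy_j$, and let $0\le k\le n$.
\begin{enumerate}
\item $\R^{n,k}=\C^k\times\R^{n-k}=\{y_{k+1}=\dots=y_n=0\}$. Its isotropic
leaves are the sets $\{z\}\times\R^{n-k}$.
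\item $D(a)\subset\C$ is the open disk of area $a$ centered at $0$, and
$P(a)=D(a_1)\times\dots\times D(a_n)$ for $a=(a_1,\dots,a_n)$.
\item For such an $a$ we write $a'=(a_1,\dots,a_k)$. Thus $P(a')$ is the
space of leaves of $P(a)\cap\R^{n,k}$.
\item A \emph{convex body} is a non-empty bounded open convex set. Its Gromov
width is denoted by $c(K)$.
\end{enumerate}
\end{defn}

\begin{defn}[\cite{LR}]
Let $U,U'$ be open subsets of symplectic vector spaces of the same dimension,
and let $N,N'$ be linear coisotropic subspaces of these. A \emph{relative
embedding} $\psi\colon(U,N)\hookrightarrow(U',N')$ is a symplectic embedding
$U\to U'$ with $\psi^{-1}(N')=U\cap N$. It \emph{respects leaves} if points on
distinct leaves of $N$ are sent to distinct leaves of $N'$.
\end{defn}

In the language of \cite{LR}, these are the morphisms for the trivial relation
and for the leaf relation. For Lagrangian subspaces the two notions agree.

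Any relative embedding $K\hookrightarrow K'$ forces $c(K)\le c(K')$ and
$\vol K\le\vol K'$. Our main theorem is the converse.

\begin{thm}\label{thm:convex}
For each $n$ there is a constant $C_n$ with the following property. Let
$K,K'\subset\C^n$ be convex bodies with centroid $0$, and let $N,N'$ be linear
coisotropic subspaces of the same dimension. If
\[
c(K)\le c(K')\qquad\text{and}\qquad \vol K\le \vol K',
\]
then there is a relative embedding $(K,N)\hookrightarrow(C_nK',N')$.
\end{thm}

No compatibility between the body and the subspace is assumed. For instance,
$(K,N)$ embeds in $(C_nK,N')$ for any two Lagrangian subspaces $N,N'$, however
eccentric $K$ is.

For polydisks we can control the constant, and we can include the leaves.

\begin{thm}\label{thm:poly}
There are absolute constants $C$ and $\gamma$ such that the following holds for
all $n$ and $0\le k\le n$. Suppose that
\begin{equation}\label{eq:total}
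Cn^\gamma\min a\le\min b,\qquad C^n\prod_{j=1}^n a_j\le\prod_{j=1}^n b_j .
\end{equation}
\begin{enumerate}
\item There is a relative embedding
$(P(a),\R^{n,k})\hookrightarrow(P(b),\R^{n,k})$.
\item If $0<k<n$, and in addition
\begin{equation}\label{eq:reduced}
Cn^\gamma\min a'\le\min b',\qquad C^k\prod_{j=1}^k a_j\le\prod_{j=1}^k b_j ,
\end{equation}
then there is one which respects leaves.
\end{enumerate}
Conversely, a relative embedding implies \eqref{eq:total} with $C=1$ and
$\gamma=0$. One which respects leaves also implies \eqref{eq:reduced} with
these values.
\end{thm}

\begin{rem}
The case $k=n$ of (1) is Guth's theorem with a quantitative constant. Using his
three-factor embedding on one factor after another loses an exponential factor
in the smallest area. Here the loss is polynomial in the smallest area, and a
bounded amount per factor in the volume.
\end{rem}

As a consequence, intermediate capacities do exist when leaves are respected,
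and they can be classified. For a non-empty proper subset
$J\subset\{1,\dots,n\}$, let
\[
Z_J=\{z\in\C^n \mid z_j\in D(1)\text{ for all }j\in J\}.
\]
Say that $J$ has \emph{type} $0$ if it is disjoint from $\{1,\dots,k\}$, type
$2$ if it contains this set, and type $1$ otherwise.

\begin{cor}\label{cor:cyl}
Let $0<k<n$, take $\R^{n,k}$ as the constraint, and let $J,J'$ be as above.
\begin{enumerate}
\item There is a $\lambda$ such that every polydisk $P(a)\subset Z_J$ has a
relative embedding in $\lambda Z_{J'}$.
\item There is a $\lambda$ for which these embeddings can all be chosen to
respect leaves if and only if the type of $J$ is at least that of $J'$.
\end{enumerate}
\end{cor}

\begin{rem}
We state the limits of these results. The constants are not sharp, and we have
not been able to remove the factor $n^\gamma$. Leaves are treated only for
polydisks in standard position. Subspaces far from the centroid are not
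treated; there the inequality of Lisi and Rieser is an additional obstruction,
and we do not know whether it is the only one. The results concern embeddings
only, and do not settle the questions on finiteness of capacities and existence
of chords that arise from \cite{LR}.
\end{rem}

The basic mechanism is Guth's. He wraps one factor around a punctured torus,
using a linear shear that he attributes to Polterovich, and separates the
sheets of an immersion of this surface by displacing a small factor. That last
step goes back to the folding construction of Lalonde and McDuff \cite{LM}; see
also \cite{Sch}. We add three things. The wrapping is anchored along a
hyperplane (Section \ref{sec:wrap}). The number of small factors is doubled at
each stage (Section \ref{sec:poly}). Finally, an arbitrary coisotropic subspace
is put in standard position one equation at a time (Section \ref{sec:convex}).

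\section{Wrapping relative to a hyperplane}\label{sec:wrap}

It is convenient to work with rectangles. We write $R(a)$ for an open rectangle
$(-u,u)\times(-v,v)\subset\C$ of area $a$, and also for a product of such
rectangles when $a$ is a tuple. Rectangles of equal area are identified by maps
$(x,y)\mapsto(x/L,Ly)$. These preserve $\R^{n,k}$ and respect leaves, so we
choose the shape freely. With squares, $R(a/2)\subset P(a)\subset R(2a)$.

We begin by fixing two surfaces. In the torus $T=\R^2/(30\Z\times4\Z)$, with
the form $dx\wedge dy$, consider
\[
\Omega=\big([-1,1]\times[0,1]\big)\cup\big(\R\times[1,2]\big)\cup
\big([3,5]\times[2,5]\big).
\]
This is an annulus with a tab, together with a band joining its two boundary
circles. Let $I=[-1,1]\times\{0\}$ be the free end of the tab, and let
$\Omega_0$ be the part of $\Omega$ with $x\in[-12,12]$.

Let $\Sigma$ and $\Sigma_0$ be thin compact thickenings of $\Omega$ and
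$\Omega_0$ in $T$ with smooth boundary. We choose them to coincide with
$\{y\ge0\}$ near $I$, and to contain $\Omega\setminus I$ and
$\Omega_0\setminus I$, respectively, in their interiors. Then $\Sigma$ is a
torus with one hole and $\Sigma_0$ is an annulus.

\begin{lem}\label{lem:surface}
There are an area-preserving embedding $\iota_0\colon\Sigma_0\to\{y\ge0\}$ and
an area-preserving immersion $\iota\colon\Sigma\to\{y\ge0\}$, both given by the
coordinates $(x,y)$ near $I$. There is also a smooth function
$g\colon\Sigma\to[0,1]$, zero near $I$, such that
\[
\iota(p)=\iota(p'),\ p\ne p'\quad\Longrightarrow\quad |g(p)-g(p')|=1 .
\]
\end{lem}

\begin{proof}
We first ignore areas. Embed $\Sigma_0$ in the half-plane, standardly near $I$,
with the boundary circle containing $I$ outermost. For $\Sigma$, embed the
annulus and the tab in the same way. Let the band leave the inner circle, cross
the annulus once, and join the outer circle from outside. The double points of
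this immersion form two disjoint closed rectangles in $\Sigma$, away from $I$.
Take $g=1$ on one of them, and $g=0$ on the other and near $I$.

Next compose with a diffeomorphism of the half-plane, equal to the identity
near $I$, so that the pulled-back area form has the same integral as
$dx\wedge dy$. This is possible because that integral can be varied
continuously through all positive values. The two forms now agree near $I$.
Their difference has a primitive which vanishes near $I$ and pulls back to zero
on the boundary. Moser's argument \cite{Moser} gives a diffeomorphism of the
surface, equal to the identity near $I$, which identifies them. Precompose the
immersion and $g$ with it.
\end{proof}

Immersions are open maps, so $\iota$ and $\iota_0$ send interior points to
$\{y>0\}$. Since $g$ vanishes near $I$, there is an $\epsilon\in(0,1]$ such
that the Hamiltonian flow $\phi_t$ of $g$ is defined on $\Omega$ for
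$|t|\le\epsilon$ and keeps $\Omega\setminus I$ in the interior of $\Sigma$.

\begin{lem}\label{lem:wrap}
There is an absolute constant $\Lambda_0$ with the following property. Let $W$
be a symplectic vector space, let $U\subset\C\times W$ be bounded and open, and
let $\pr$ be the projection to $W$. Let $\xi,\eta,s>0$ with $\xi\eta\le s$.
Suppose that any two points $(x,y,w)$ and $(x',y',w)$ of $U$ satisfy
\begin{equation}\label{eq:slices}
|y-y'|\le\eta,\qquad\text{and}\qquad |x-x'|\le\xi\ \text{ if }y=y'.
\end{equation}
\begin{enumerate}
\item If $|x|\le\xi$ on $U$, there is a symplectic embedding
$U\to R(\Lambda_0s)\times\pr U$ which preserves $w$.
\item If $a\le s$, there is a symplectic embedding
$U\times R(a)\to R(\Lambda_0s)\times\pr U\times R(3a)$ which preserves $w$ and
the $y$-coordinate of the last factor.
\end{enumerate}
In both cases the sign of $y$ is preserved. Near $\{y=0\}$ the embedding is
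$(x,y)\mapsto(x/L,Ly)$ for some $L>0$, with all other coordinates unchanged.
\end{lem}

\begin{proof}
Rescaling all coordinates, we may assume $s=\epsilon$. After a diagonal
symplectic map of $\C$, we may assume $\xi=1$ and $\eta\le1$. Choose $L\ge1$
with $|x|\le L$ on $U$. We first treat $U^+=U\cap\{y>0\}$.

Choose a diffeomorphism $h$ of $\R$ with $h(0)=0$, $h(Y+4)=h(Y)+4$ and
$0<h'\le8$, such that $h'=1/L$ outside $(1,2)+4\Z$. It exists because $h'$ must
have integral $4-3/L\in[1,4)$ over $(1,2)$. Choose a smooth function
$\kappa\colon\R\to[0,4]$ with $\kappa=0$ on $(-\infty,1]$ and $\kappa=4$ on
$[2,\infty)$. Put
\[
\Theta(x,y)=\big(x\,h'(Y)+\kappa(Y),\,Y\big)\in T,\qquad Y=h^{-1}(y).
\]
This map preserves area.

Consider a point of $U^+$. If $0<Y\le1$, its image lies in the tab. If
$Y\in[2,5]+4\Z$ and $Y\ge2$, it lies in the band. Otherwise it lies in the
annulus. So the image is in $\Omega\setminus I$. In case (1) the first
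coordinate is at most $12$ in absolute value, and the image is in
$\Omega_0\setminus I$.

The map $(z,w)\mapsto(\Theta(z),w)$ is injective on $U^+$. Indeed, two points
with the same image have $Y-Y'\in4\Z$, hence $y-y'\in4\Z$, hence $y=y'$ by
\eqref{eq:slices}. Then $|x-x'|\,h'(Y)\le8<30$, so $x=x'$.

In case (1) we compose with $\iota_0$. In case (2) write
$R(a)=(-u,u)\times(-v,v)$, with coordinates $(x_0,y_0)$. The time-one map of
the Hamiltonian $2u\,y_0\,g(p)$ is
\[
(p,x_0,y_0)\longmapsto\big(\phi_{2uy_0}(p),\ x_0+2u\,g(p),\ y_0\big).
\]
It is defined on $\Omega\times R(a)$, because $|2uy_0|<a/2\le\epsilon$. Apply
it, and then apply $\iota$ to the first component. The last two coordinates lie
in $(-3u,3u)\times(-v,v)$.

Suppose two points of $\Omega\times R(a)$ have the same image. They have the
same $y_0$. If $p\ne p'$, then $|g(p)-g(p')|=1$, since the flow preserves $g$.
This forces $|x_0-x_0'|=2u$, which is impossible. So $p=p'$, and the two points
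coincide.

We have embedded the part over $y>0$, with first component in a fixed bounded
subset of the open upper half-plane. Near $y=0$ the map is
$(x,y)\mapsto(x/L,Ly)$. For the part over $y<0$, conjugate the same
construction by $z\mapsto-z$. The two maps extend to the same linear map across
$y=0$, and together they give the required embedding.
\end{proof}

Set $\Lambda=\max(2\Lambda_0,3)$. The next lemma moves area from a
\emph{donor} factor $i$ to a \emph{receiver} $j$, with the aid of a small
\emph{helper} $h$. The helper is allowed to be the receiver.

\begin{lem}\label{lem:transfer}
Let $i\notin\{j,h\}$ and $a_h\le s\le a_i$. Define $\tilde a$ by
\[
\tilde a_i=\Lambda s,\qquad \tilde a_j=a_ia_j/s,\qquad
\tilde a_h=3a_h\ \text{ if }h\ne j,
\]
and $\tilde a_l=a_l$ for all other $l$. Then there is a relative embedding
\[
(R(a),\R^{n,k})\hookrightarrow(R(\tilde a),\R^{n,k}).
\]
It respects leaves if $i>k$, and also if $i,j,h\le k$.
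\end{lem}

\begin{proof}
If $a_i\le2s$, we take the inclusion. Otherwise give factors $i$ and $j$ the
shapes $|x_i|<\frac12$, $|y_i|<\frac{a_i}2$ and $|x_j|<\frac12$,
$|y_j|<\frac{a_j}2$. Apply the symplectic shear
\[
x_i\longmapsto x_i+\frac{y_j}{2s},\qquad x_j\longmapsto x_j+\frac{y_i}{2s},
\]
and let $U$ be the image of the product of these two factors.

With $W$ the $z_j$-plane, \eqref{eq:slices} holds for $\xi=1$ and $\eta=2s$.
The set $\pr U$ lies in a rectangle of area $(1+\frac{a_i}{2s})a_j\le a_ia_j/s$.
If $h=j$, then $|x_i|\le\frac12+\frac{a_j}{4s}\le1$ on $U$, and we apply Lemma
\ref{lem:wrap}(1) with $2s$ in place of $s$. If $h\ne j$, we apply Lemma
\ref{lem:wrap}(2) in the same way, with factor $h$ as the last factor.

The resulting embedding preserves the sign of every $y_l$, so it is relative.
If $i>k$, then $y_i=0$ on $\R^{n,k}$. There the embedding changes only $x_i$,
which is a leaf coordinate. If $i,j,h\le k$, it is the product of an embedding
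in $\C^k$ with the identity of $\C^{n-k}$. In both cases it respects leaves.
\end{proof}

We call an embedding given by Lemma \ref{lem:transfer} a \emph{transfer}.

\section{Relative embeddings of polydisks}\label{sec:poly}

We now combine transfers to prove Theorem \ref{thm:poly}. First all the surplus
area is collected in one factor, and then it is shared out. Put
$\gamma=\log_2\Lambda$ and $\Lambda_1=3\Lambda^3$.

\begin{prop}\label{prop:schedule}
Let $\emptyset\ne S\subset S'\subset\{1,\dots,n\}$ with $|S'\setminus S|\le1$,
and put $m=\min a$. Suppose that
\begin{enumerate}
\item $b_l\ge\Lambda_1n^\gamma m$ for $l\in S$,
\item $b_l\ge9a_l$ for $l\notin S$,
\item $\prod_{l\in S'}b_l\ge\Lambda_1^n\prod_{l\in S'}a_l$.
\end{enumerate}
Then $R(a)$ embeds in $R(b)$ by a composition of inclusions and of transfers
whose donors belong to $S$.
\end{prop}

\begin{proof}
Choose $r\in S$ with $a_r$ largest among the indices in $S$. If $r$ is the only
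index with $a_r=m$, then $S=\{r\}$ and $R(a)\subset R(b)$. Otherwise fix
$h\ne r$ with $a_h=m$. Throughout, $d_l$ denotes the current area of factor
$l$. We put $M=\Lambda^2n^\gamma m$, so that $b_l\ge3\Lambda M$ for $l\in S$.

\emph{Step 1: collecting.} We make $d_l\le M$ for all $l\in S\setminus\{r\}$,
using transfers with receiver $r$. There is nothing to do if $S=\{r\}$.
Otherwise we start by marking one index. If $h\in S$, we mark $h$. If not, we
pick $i\in S\setminus\{r\}$, transfer with donor $i$, helper $h$ and $s=m$, and
mark $i$.

We now proceed in rounds $t=1,2,\dots$. At the start of round $t$ every marked
factor has area at most $\Lambda^tm$. Pair the marked indices with distinct
unmarked indices $i\in S\setminus\{r\}$, for as long as any remain. If
$d_i>\Lambda^tm$, transfer with donor $i$, its partner as helper, and
$s=\Lambda^tm$. In either case mark $i$. Since $\Lambda\ge3$, all marked areas
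are then at most $\Lambda^{t+1}m$.

The number of marked indices doubles in each round until none is left unmarked.
So at most $\lceil\log_2n\rceil$ rounds are needed, and at the end all marked
areas are at most $M$. If $h\notin S$, then $d_h\le3a_h$. In every case
$d_h\le M$.

\emph{Step 2: sharing out.} Run through the indices $j\in S'\setminus\{r\}$,
starting with the element of $S'\setminus S$ if there is one. Stop as soon as
$d_r\le b_r$. At the index $j$, set
\[
t=\min\Big(\frac{b_j}{d_j},\frac{\Lambda d_r}{b_r}\Big)\ge1,\qquad
s=\frac{d_r}{t}\ge\frac{b_r}{\Lambda}\ge3M,
\]
and transfer from $r$ to $j$. The helper is $j$ itself if $j\in S$, and $h$ if
$j\notin S$.

Only the first of these transfers can enlarge a helper other than the receiver.
Afterwards $d_h\le3M$, and $d_h\le9a_h$ if $h\notin S$. So every helper has
area at most $s$ when it is used, and $d_l\le b_l$ holds throughout for all
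$l\ne r$. After the transfer to $j$, either $d_r=b_r$ or $d_j=b_j$.

Suppose that we exhaust the indices and still have $d_r>b_r$. Then
$\prod_{S'}d_l>\prod_{S'}b_l$. But we have made at most $2n$ transfers, and
each multiplies $\prod_{S'}d_l$ by at most $3\Lambda$. Since
$(3\Lambda)^2\le\Lambda_1$, this contradicts (3). Hence the process ends with
$R(d)\subset R(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
It suffices to prove (1) and (2) for products of rectangles with
$C=9\Lambda_1^2$. Passing to disks multiplies $C$ by $4$. Part (1) is
Proposition \ref{prop:schedule} with $S=S'=\{1,\dots,n\}$.

For (2), choose $j\le k$ with $a_j$ largest among $a_1,\dots,a_k$. Define a
tuple $d$ by $d_l=b_l$ for $l>k$ and $d_l=9a_l$ for $l\le k$, $l\ne j$, and
choose $d_j$ so that
\[
\prod_{l\le k}d_l=\Lambda_1^{-k}\prod_{l\le k}b_l .
\]
By \eqref{eq:reduced} we have $d_j\ge9a_j$. Let $S=\{k+1,\dots,n\}$ and
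$S'=S\cup\{j\}$. By \eqref{eq:total},
\[
\prod_{l\in S'}\frac{d_l}{a_l}
=\frac{1}{9^{k-1}\Lambda_1^{k}}\prod_{l=1}^n\frac{b_l}{a_l}\ge\Lambda_1^n .
\]
So Proposition \ref{prop:schedule} embeds $R(a)$ in $R(d)$. All donors are
greater than $k$, so this embedding respects leaves.

It remains to embed $R(d')$ in $R(b')$ and take the product with the identity.
If $k=1$, then $d_1\le b_1$. If $k\ge2$, then $\min d'\le9\min a'$ by the
choice of $j$. By \eqref{eq:reduced}, Proposition \ref{prop:schedule} then
applies in $\C^k$ with $S=S'=\{1,\dots,k\}$.

For the converse, \eqref{eq:total} with $C=1$ and $\gamma=0$ follows from
Gromov's theorem and from preservation of volume. A relative embedding maps
each leaf into a leaf, so it induces a symplectic immersion $P(a')\to P(b')$.
If it respects leaves, this immersion is injective, and the same two
obstructions give \eqref{eq:reduced}.
\end{proof}

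\section{Convex bodies in general position}\label{sec:convex}

We reduce Theorem \ref{thm:convex} to Theorem \ref{thm:poly} by constructing
an outer and an inner model in standard position. In this section $C_n$ denotes
a constant depending only on $n$, which may change from line to line.

For a linear functional $\alpha$, let $X_\alpha$ be the vector with
$\beta(X_\alpha)=\{\beta,\alpha\}$ for all $\beta$, where $\{x_j,y_j\}=1$. If
$\alpha$ vanishes on a coisotropic subspace $N$, then $X_\alpha\in N$. We use
Williamson's normal form \cite[Section 1.7]{HZ}: every ellipsoid centered at
$0$ is linearly symplectomorphic to some
\[
E(a)=\Big\{z \ \Big|\ \sum_j\pi|z_j|^2/a_j<1\Big\}.
\]
We have $P(a/n)\subset E(a)\subset P(a)$ and $c(E(a))=\min a$.

\subsection{The outer model}

\begin{prop}\label{prop:outer}
Let $E\subset\C^n$ be an ellipsoid centered at $0$, and let $N$ be a linear
coisotropic subspace of dimension $n+k$. Then there is a relative embedding
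$(E,N)\hookrightarrow(R(a),\R^{n,k})$ with
\[
\min a\le C_n\,c(E),\qquad \prod_j a_j\le C_n\vol E .
\]
\end{prop}

\begin{proof}
We argue by induction on $n$. If $k=n$ or $n=1$, a linear map will do. So
assume $k<n$ and $n\ge2$.

Put $E$ in normal form with its smallest axis first, and rescale so that
$c(E)=\pi$. Let $\|\cdot\|$ be the norm with unit ball $E$, and $\|\cdot\|_*$
the dual norm. Since $E$ contains the Euclidean unit ball,
\begin{equation}\label{eq:bracket}
|\{\alpha,\beta\}|\le\|\alpha\|_*\|\beta\|_* .
\end{equation}
Choose a functional $y$ vanishing on $N$, scaled so that $e=X_y$ has $\|e\|=1$.
After a rotation of the first plane, its coordinates $p,q$ satisfy
\[
\{p,q\}=1,\quad \|p\|_*=\|q\|_*=1,\quad q(e)=0,\quad
\lambda:=p(e)\in[0,1].
\]
We choose a functional $x$ with $\{x,y\}=x(e)=1$ and $\|x\|_*\le7$, in one of
two ways. In both cases $\Pi$ denotes the span of $X_x$ and $e$.

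\emph{Case 1: $\lambda\ge\frac12$.} Take $x=p/\lambda$. For $v=te+t'X_x$ we
have $y(v)=-t'$ and $q(v)=-t'/\lambda$. Hence $|y|<1$ on $E\cap\Pi$.

\emph{Case 2: $\lambda<\frac12$.} Choose $\alpha$ with $\alpha(e)=1$ and
$\|\alpha\|_*=1$. By \eqref{eq:bracket}, $\{p-\lambda\alpha,q\}\ge\frac12$. Put
\[
p'=\frac{p-\lambda\alpha}{\{p-\lambda\alpha,q\}},\qquad
x=\alpha-\{\alpha,q\}\,p'+\{\alpha,p'\}\,q .
\]
Then $\{p',q\}=1$, $\|p'\|_*\le3$ and $p'(e)=0$. It follows that $x(e)=1$,
$\|x\|_*\le7$ and $\{x,p'\}=\{x,q\}=0$. So $p'$ and $q$ vanish on $\Pi$.

In both cases, split the space symplectically as $\Pi\times W$, where
$W=\ker x\cap\ker y$. Then $(x,y)$ are symplectic coordinates on $\Pi$, and
$e=\partial_x$. Since $e\in N\subset\{y=0\}$, we have $N=\R\times N_1$ with
$N_1\subset W$ coisotropic. Let $E_1$ be the projection of $E$ to $W$, and let
$\eta$ be the length of the interval $y(E\cap\Pi)$.

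Every slice of $E$ parallel to $\Pi$ is contained in a translate of
$E\cap\Pi$, and $|x|<7$ on $E$. So Lemma \ref{lem:wrap}(1) applies with
$\xi=14$. It gives a relative embedding
\[
(E,N)\hookrightarrow\big(R(14\Lambda_0\eta)\times E_1,\ \R\times N_1\big).
\]

The central chord of the ellipse $E\cap\Pi$ in the direction $e$ has length
$2$, so this ellipse has area $\pi\eta/2$. For an ellipsoid in dimension $2n$,
the area of a central plane section times the volume of the projection along
that plane is $n$ times the volume. Hence
\[
\eta\,\vol E_1=\frac{2n}{\pi}\vol E .
\]
In Case 1 we have $\eta\le2$. In Case 2 the functionals $p'$ and $q$ factor
through $W$, and $E_1\subset\{|p'|<3,\ |q|<1\}$. So $c(E_1)\le12$ by Gromov's
theorem. Applying the inductive hypothesis to $(E_1,N_1)$, and placing the new
factor last, we obtain both inequalities.
\end{proof}

\subsection{The inner model}

\begin{prop}\label{prop:inner}
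Let $N\subset\C^n$ be a linear coisotropic subspace of dimension $n+k$, and let
$b$ be any tuple. Then for some permutation $\tilde b$ of $b$ there is a
relative embedding
\[
(P(\tilde b),\R^{n,k})\hookrightarrow(C_nP(b),N).
\]
\end{prop}

\begin{proof}
Again we use induction on $n$. If $k=n$ there is nothing to prove, and if $n=1$
a rotation will do. Otherwise choose a non-zero functional $\ell$ vanishing on
$N$, and write it as a sum of functionals on the $n$ coordinate planes. Choose
the plane $j$ whose term has the largest supremum on $P(b)$.

Rescale so that $D(b_j)$ is the unit disk $D$, and let $P_1\subset W=\C^{n-1}$
be the product of the other disks. After rotating the plane $j$ and scaling
$\ell$, we have
\[
\ell(x,y,w)=y+H(w),\qquad |H|<n\ \text{ on }P_1,
\]
with $H$ linear. The vector $e=X_\ell=\partial_x+X_H$ lies in $N$. The map
$w\mapsto(0,-H(w),w)$ identifies $W$ symplectically with $\ker\ell/\R e$. So
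\[
N_1=\{w\in W\mid (0,-H(w),w)\in N\}
\]
is coisotropic. We will construct a relative embedding
\begin{equation}\label{eq:innerstep}
(D\times P_1,\R\times N_1)\hookrightarrow(C_nP(b),N).
\end{equation}
The proposition then follows from the inductive hypothesis for $(P_1,N_1)$,
together with a rescaled copy of \eqref{eq:innerstep}.

Let $L$ be large. Choose an odd diffeomorphism $f$ of $\R$ with $f'\ge1$, with
$f'=L$ wherever $|f|\le n$, and with $f(1)\le n+2$. First apply the
area-preserving map $(x,y)\mapsto(x/f'(y),f(y))$ to $D$. It preserves the sign
of $y$. Its image $D'$ lies in $\{|x|<1,\ |y|<n+2\}$, and
\begin{equation}\label{eq:neck}
(x,y)\in D',\ |y|\le n\quad\Longrightarrow\quad |x|\le1/L .
\end{equation}

Next choose $\chi\colon\R\to\R$ with $\chi(x)=x$ for $|x|\le1/L$, with
$0\le\chi'\le1$, and with $|\chi|\le2/L$. The time-one map of the Hamiltonian
$\chi(x)H(w)$ is
\[
\Psi(x,y,w)=\big(x,\ y-\chi'(x)H(w),\ w+\chi(x)X_H\big).
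\]
For $L$ large, $\Psi(D'\times P_1)$ lies in $\{|x|<1,\ |y|<2n+2\}\times2P_1$,
and hence in $C_nP(b)$.

Since $H(X_H)=0$, we have
\[
\ell\circ\Psi=y+(1-\chi'(x))H(w).
\]
On $D'\times P_1$ this is non-zero when $|y|>n$. By \eqref{eq:neck} it equals
$y$ when $|y|\le n$. So it vanishes exactly where $y=0$. There
\[
\Psi(x,0,w)=(0,-H(w),w)+xe,
\]
which lies in $N$ if and only if $w\in N_1$. This proves \eqref{eq:innerstep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
A convex body $K\subset\R^{2n}$ with centroid $0$ satisfies $-K\subset2nK$, by
a classical theorem of Minkowski. Apply John's theorem \cite{John} to
$K\cap(-K)$ and to $K'\cap(-K')$. We obtain ellipsoids $E,E'$ centered at $0$
with
\[
C_n^{-1}E\subset K\subset E,\qquad E'\subset K'\subset C_nE' .
\]
Thus $c(E)\le C_nc(E')$ and $\vol E\le C_n\vol E'$. After a linear symplectic
change of coordinates in the target, $E'=E(nb)\supset P(b)$ for some $b$.

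Let $a$ be given by Proposition \ref{prop:outer} for $(E,N)$. Let $\tilde b$ be
given by Proposition \ref{prop:inner} for $b$ and $N'$. Then
$\min a\le C_n\min\tilde b$ and $\prod a_j\le C_n\prod\tilde b_j$. So Theorem
\ref{thm:poly}(1) applies once $P(\tilde b)$ is enlarged by a factor depending
only on $n$. We obtain
\[
(K,N)\hookrightarrow(P(2a),\R^{n,k})\hookrightarrow(C_nP(\tilde b),\R^{n,k})
\hookrightarrow(C_nK',N'). \qedhere
\]
\end{proof}

\section{Consequences for coisotropic capacities}

We finish with the proof of Corollary \ref{cor:cyl} and a consequence for
arbitrary monotone invariants.

\begin{proof}[Proof of Corollary \ref{cor:cyl}]
Let $P(a)\subset Z_J$, so that $a_j\le1$ for $j\in J$. Put $b_j=Cn^\gamma$ for
$j\in J'$, and let the other $b_j$ be very large, depending on $a$. Then
$P(b)\subset\lambda Z_{J'}$ with $\lambda^2=Cn^\gamma$. Since $J$ is non-empty
and $J'$ is proper, \eqref{eq:total} holds. This proves (1).

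Suppose that the type of $J$ is at least that of $J'$. If $J'$ meets
$\{1,\dots,k\}$, then so does $J$, and $\min a'\le1$. If $J'$ contains
$\{1,\dots,k\}$, then so does $J$, and $\prod_{j\le k}a_j\le1$. If $J'$ does
not contain it, then $\prod_{j\le k}b_j$ is as large as we please. So
\eqref{eq:reduced} holds in every case, and Theorem \ref{thm:poly}(2) applies.

Conversely, an embedding which respects leaves induces a symplectic embedding
of $P(a')$ in the space of leaves of $\lambda Z_{J'}\cap\R^{n,k}$. This space
has finite Gromov width if $J'$ has type at least $1$, and finite volume if
$J'$ has type $2$. On the other hand, the width of $P(a')$ is unbounded if $J$
has type $0$, and its volume is unbounded if $J$ has type at most $1$. So no
$\lambda$ exists when the type of $J$ is less than that of $J'$.
\end{proof}

\begin{cor}
Fix $n$ and $k$, and consider the pairs $(K,N)$ of Theorem \ref{thm:convex}
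with $\dim N=n+k$. Let $F$ be a non-negative function on these pairs which is
monotone under relative embeddings and satisfies
$F(\lambda K,N)=\lambda^2F(K,N)$. If $K$ and $K'$ have the same Gromov width
and the same volume, then
\[
C_n^{-2}F(K',N')\le F(K,N)\le C_n^2F(K',N')
\]
for all $N$ and $N'$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:convex} in both directions.
\end{proof}

For $k=0$ the corollary covers every capacity relative to a Lagrangian
submanifold. For $k>0$, Theorem \ref{thm:poly} shows in the same way that an
invariant which is monotone under embeddings respecting leaves is determined on
polydisks by four numbers, up to a factor polynomial in $n$. These are the
width and the volume of the polydisk, and those of its reduction.

\end{document}
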